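\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ST}{\mathscr T}
\newcommand{\sz}{\mathfrak z}
\newcommand{\sw}{\mathfrak w}
\newcommand{\sv}{\mathfrak v}
\newcommand{\sr}{\mathfrak r}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\W}{\mathsf W}
\newcommand{\bw}{\mathrm{bw}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title{The Brownian Web is determined by its ranked tree shape}
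\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cannizzaro and Hairer characterised the Brownian Web, as a spatial $\R$-tree, by the joint laws of the tree distances between arbitrarily many given points of the plane. We show that three points suffice once one knows the law of the ranked shape of the tree, which records the order of the coalescences but neither their times nor their locations. If their density axiom is imposed level by level, two points suffice. Without the ranking, no finite number does. We also prove that uniqueness holds pathwise: outside a null set, the ranked shape determines the web up to translation, reflection and Brownian scaling, and the same is true of every subtree of descendants. In particular, the embedding in the plane is, up to reflection, a measurable function of the pointed metric tree.
\end{abstract}

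\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let a Brownian motion leave each point of the space-time plane, all of them independent until they collide and merged from then on. This picture of the Brownian Web is due to Arratia \cite{A} and was turned into a full construction by T\'oth and Werner \cite{TW}. Fontes, Isopi, Newman and Ravishankar \cite{FINR} characterised it as a random compact set of paths, and the survey \cite{SSS} describes its many appearances as a scaling limit. Cannizzaro and Hairer \cite{CH} then encoded the web, with paths running backward in time, as an $\R$-tree together with a map placing this tree in the plane. We ask how much of this information is needed to identify the web. It turns out that, up to the symmetries of the web, the map is redundant, and so are the lengths of the branches.

We use the setting of \cite{CH}. Fix $\alpha\in(0,\frac12)$. A \emph{spatial tree} is a quadruple $\zeta=(\ST,\ast,d,M)$, where $(\ST,\ast,d)$ is a pointed, complete, locally compact $\R$-tree and $M=(M_t,M_x)\colon\ST\to\R^2$ is proper and locally little $\alpha$-H\"older. Up to isomorphism, spatial trees form a Polish space $\mathbb T^\alpha_{\rm sp}$. For backward coalescing standard Brownian motions started from points $z_i=(t_i,x_i)$, let $\tau_{ij}\le t_i\wedge t_j$ be their coalescence times, with $\tau_{ii}=t_i$. Consider the following properties of a random spatial tree.
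\begin{itemize}
\item[(1)] $M(\ast)=(0,0)$.
\item[(2)] Each fixed $z\in\R^2$ has almost surely exactly one preimage $\sz_z$ under $M$.
\item[($3_m$)] For all $z_1,\dots,z_m\in\R^2$, the matrix $(d(\sz_{z_i},\sz_{z_j}))$ has the law of $(t_i+t_j-2\tau_{ij})$.
\item[(4)] For each countable dense $\mathcal D\subset\R^2$, the set $\{\sz_z:z\in\mathcal D\}$ is almost surely dense in $\ST$.
\end{itemize}
By \cite[Thm.~1.1]{CH}, exactly one law satisfies (1), (2), (4) and ($3_m$) \emph{for every} $m$. This is the law of the Brownian Web tree $\zeta_\bw$.

Our first result keeps ($3_m$) only for small $m$. The remaining conditions are replaced by one that involves neither distances nor locations. Call $M_t(\sz)$ the \emph{level} of $\sz$, and set
\[
\tau(\sz,\sw)=\tfrac12\big(M_t(\sz)+M_t(\sw)-d(\sz,\sw)\big).
\]
Fix a dense sequence $(\bar z_i)$ in $\R^2$ with $\bar z_1=(0,0)$ and $\bar z_2=(0,1)$, and let $\tau_{ij}$ be the corresponding coalescence times.
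\begin{itemize}
\item[(R)] There is a random dense sequence $(\sw_i)$ in $\ST$, with $M(\sw_i)=\bar z_i$ for $i=1,2$, such that the indicators $\one\{\tau(\sw_i,\sw_j)\le\tau(\sw_k,\sw_l)\}$ have the same joint law as the indicators $\one\{\tau_{ij}\le\tau_{kl}\}$.
\end{itemize}
Nothing is assumed about where $\sw_3,\sw_4,\dots$ lie. The first two points only fix the origin, the scale and the orientation. We also use a levelwise version of (4).
\begin{itemize}
\item[($4'$)] For almost every $t$, the set $\{\sz_{(t,y)}:y\in\Q\}$ is almost surely dense in $\{M_t=t\}$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\zeta$ be a random spatial tree satisfying {\rm(1)}, {\rm(2)} and {\rm(R)}. Then $\zeta$ has the law of $\zeta_\bw$ if and only if it satisfies one of the following:
\[
\text{\rm (a)}\quad (3_2)\text{ and }(4');\qquad\qquad \text{\rm (b)}\quad (3_3)\text{ and }(4).
\]
\end{theorem}

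The axioms of \cite{CH} give (R) with $\sw_i=\sz_{\bar z_i}$, so part (b) contains their uniqueness statement. The number of points in (a) is optimal, since $(3_1)$ is vacuous and shearing the web by $(t,x)\mapsto(t,x+t)$ preserves all the other assumptions. The ranking in (R) is needed too: if it is forgotten, then no single condition $(3_m)$ suffices (Proposition~\ref{p:weak}).

Behind the theorem lies a rigidity property. We call a spatial tree \emph{genealogical} if $M$ is onto and
\begin{equation}\label{e:ultra}
\tau(\sz,\sw)\ge\tau(\sz,\sv)\wedge\tau(\sv,\sw)\qquad\text{for all }\sz,\sv,\sw\in\ST.
\end{equation}
A \emph{ranked isomorphism} between two such trees, or between subtrees of them, is a homeomorphism $\phi$ such that $M_t'\circ\phi=\theta\circ M_t$ for some increasing homeomorphism $\theta$. We say that $\phi$ is \emph{induced by a symmetry} if $M'\circ\phi=g\circ M$ for some map
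\[
g(t,x)=(a+\lambda^2t,\;b+\lambda x),\qquad a,b\in\R,\quad\lambda\neq0.
\]
In that case $\phi$ multiplies distances by $\lambda^2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{l:three} below shows that (b) implies (a). As $\zeta_\bw$ satisfies (b), only the sufficiency of (a) remains. Inequality \eqref{e:ultra} concerns the order of the values of $\tau$, so by (R) it holds for the $\sw_i$, and by density it holds everywhere. By (2), the closed set $M(\ST)$ is $\R^2$. Thus $\zeta$ is genealogical.

On an extension of the probability space, choose a Brownian Web tree $\zeta^0$ whose coalescence times $\tau_{ij}$ are ordered exactly as the $\tau(\sw_i,\sw_j)$. Both sets of numbers are dense in $\R$, since they contain the levels of a dense sequence. Hence $\tau(\sw_i,\sw_j)=\theta(\tau_{ij})$ for an increasing homeomorphism $\theta$ of $\R$, and
\[
d^0(\sz^0_{\bar z_i},\sz^0_{\bar z_j})=\tau_{ii}+\tau_{jj}-2\tau_{ij},\qquad
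d(\sw_i,\sw_j)=\theta(\tau_{ii})+\theta(\tau_{jj})-2\theta(\tau_{ij}).
\]
So $\sz^0_{\bar z_i}\mapsto\sw_i$ preserves Cauchy sequences in both directions, and extends to a ranked isomorphism $\phi$. By Proposition~\ref{p:typical} and Theorem~\ref{thm:rigid} below, $\phi$ is induced by a symmetry. This symmetry fixes $\bar z_1$ and $\bar z_2$, so it is the identity. Therefore $\phi$ is an isometry with $M\circ\phi=M^0$, and it preserves the base points by (1) and (2).
\end{proof}

Our second result upgrades uniqueness in law to pathwise uniqueness, and localises it. We write $\ST_\sr$ for the subtree of descendants of $\sr$, that is, the set of $\sz$ with $\tau(\sz,\sr)=M_t(\sr)$.

\begin{theorem}\label{thm:path}
There is a Borel set $\cG\subset\mathbb T^\alpha_{\rm sp}$ with $\P(\zeta_\bw\in\cG)=1$ such that, for all $\zeta,\zeta'\in\cG$:
\begin{itemize}
\item[\rm(i)] every ranked isomorphism $\ST\to\ST'$, and in particular every bijective isometry, is induced by a symmetry;
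\item[\rm(ii)] so is every ranked isomorphism $\ST_\sr\to\ST'_{\sr'}$ between subtrees that are not reduced to a point.
\end{itemize}
Moreover, up to the reflection $x\mapsto-x$, the spatial tree $\zeta_\bw$ is a measurable function of its underlying pointed metric space.
\end{theorem}

\subsection{Relation to previous characterisations}

The closest earlier result is \cite[Thm.~1.1]{CH}, from which we take the existence of $\zeta_\bw$. The characterisations in \cite[Thms.~2.1, 3.1, 4.1, 4.2]{FINR} offer several substitutes for the density axiom, but all of them prescribe the laws of arbitrarily many paths. In the genealogical description of \cite{GSW}, spatial locations are carried along as marks. We know of no earlier result that recovers the locations from the genealogy.

Statements in the spirit of Theorem~\ref{thm:path} exist for other models. A pair of mated trees determines its embedding, both in Liouville quantum gravity \cite{DMS} and in Euclidean geometry \cite{HS}. The Brownian sphere determines its snake up to orientation \cite{AJKM}, and is quasisymmetrically rigid \cite{MT}. In \cite{DMS,HS} one is given two trees with their planar orders and masses. Here we have a single tree, and its lengths, masses and planar order all have to be recovered. We do not use these works.

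Our method is to show that the Brownian embedding minimises certain quantities whose expectations are fixed by $(3_2)$. Identifying the web by saturating an inequality in expectation goes back to \cite[Thm.~4.2 and Rem.~4.2]{FINR}, where the quantity is a number of paths. The barrier argument in the appendix is standard for the web, and Proposition~\ref{p:weak} adapts the weak Brownian motions of F\"ollmer, Wu and Yor \cite{FWY}. We leave open whether $(3_2)$ together with (4) is enough in Theorem~\ref{thm:main}, and whether Theorem~\ref{thm:path} extends to bi-Lipschitz maps.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects the consequences of $(3_2)$ and $(3_3)$ and the almost sure properties of the web that we need. Section~\ref{sec:rigid} proves the rigidity theorem, by recovering in turn the widths, the clock, the planar order and the drift. Section~\ref{sec:path} proves Theorem~\ref{thm:path} and gives the counterexample. A uniform law of large numbers is deferred to the appendix.

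\subsection*{Notation}

We write $|A|$ for the Lebesgue measure of $A\subset\R$, $\sz_{t,y}$ for $\sz_{(t,y)}$, and $\delta_\eps f(t)=f(t+\eps)-f(t)$. Let $\gamma_\eps$ be the centred Gaussian density of variance $\eps$. Let $p_h(v)=\operatorname{erfc}(|v|/2\sqrt h)$ be the probability that two independent Brownian motions at distance $|v|$ meet within time $h$. Then
\begin{equation}\label{e:p}
\int_\R p_h=4\sqrt{h/\pi},\qquad 1-p_h(v)\le\frac{|v|}{\sqrt{\pi h}},
\end{equation}
and the inequality is an asymptotic equality as $v\to0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Genealogical trees and their families}

Let $\zeta$ be genealogical. Taking $\sz=\sw$ in \eqref{e:ultra} shows that $M_t$ is $1$-Lipschitz. Let $\sv$ be the point of the segment from $\sz$ to $\sw$ at distance $M_t(\sz)-\tau(\sz,\sw)$ from $\sz$. Then \eqref{e:ultra} gives $M_t(\sv)\le\tau(\sz,\sw)$. So along this segment the level decreases at unit speed to $\tau(\sz,\sw)$, and then increases at unit speed.

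As $M_t$ is onto, each $\sz$ has a unique \emph{ancestor} $\rho(\sz,s)$ at each level $s\le M_t(\sz)$, characterised by $d(\sz,\rho(\sz,s))=M_t(\sz)-s$. Two points have the same ancestor at level $s$ if and only if $\tau\ge s$. We call $s\mapsto M_x(\rho(\sz,s))$ the \emph{trajectory} of $\sz$.

For $s<t$, an \emph{$(s,t)$-family} is an equivalence class of $\{M_t=t\}$ under the relation $\tau\ge s$. It has \emph{depth} $t-s$ and \emph{width} $|C|=|M_x(C)|$. We write $C^\eps$ for the set of descendants of $C$ at level $t+\eps$. Families are compact and relatively open in their level, and a compact set meets only finitely many $(s,t)$-families. Since $M$ is proper and continuous, trajectories are locally equicontinuous, and the sets $M_x(C)$ shrink locally uniformly as $s\uparrow t$.

A level is \emph{critical} if it contains a local maximum of $M_t$. By separability, only countably many levels are critical. A ranked isomorphism satisfies $\tau'(\phi\,\cdot,\phi\,\cdot)=\theta\circ\tau$, so it preserves families, ancestors and critical levels.

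\begin{definition}
A level $t$ is \emph{regular} if, for each $s<t$, there is a locally finite set $\cB_{s,t}\subset\R$ of \emph{breakpoints} with the following property. Each component of $\R\setminus\cB_{s,t}$ is assigned to one $(s,t)$-family, neighbouring components to different families, and $M_x(C)$ is the union of the closures of the components assigned to $C$.
\end{definition}

At a regular level all families have positive width, and $\cB_{s,t}$ increases with $s$. Each point $(t,y)$ has at most two preimages, and it has exactly one unless $y$ is among the countably many breakpoints. We set
\[
N_h(t,I)=\#(\cB_{t-h,t}\cap I),\qquad S_h(t,I)=\int_I W_h(t,y)\dd y,
\]
where $W_h(t,y)$ is the width of the family of depth $h$ containing $\sz_{t,y}$.

\subsection{Two-point and three-point laws}

The quantities considered below are built from the distances $d(\sz_z,\sz_{z'})$, which are jointly measurable in $z,z'$ and the realisation. We use Fubini's theorem for them without comment. Under (2) and $(3_2)$, for $h>0$ and $\eps\ge0$,
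\begin{equation}\label{e:two}
\P\big(\tau(\sz_{t,y},\sz_{t+\eps,y'})\ge t-h\big)=(p_h*\gamma_\eps)(y'-y),\qquad\text{where } p_h*\gamma_0=p_h.
\end{equation}

\begin{lemma}\label{l:two}
Let $\zeta$ be almost surely genealogical and satisfy $(2)$, $(3_2)$ and $(4')$. For almost every $t$, the level $t$ is almost surely regular with irrational breakpoints and, for $h>0$ and every bounded open interval $I$,
\begin{equation}\label{e:NS}
\E N_h(t,I)=\frac{|I|}{\sqrt{\pi h}},\qquad \E S_h(t,I)=4|I|\sqrt{h/\pi}.
\end{equation}
\end{lemma}

\begin{proof}
Colour each $y\in\Q$ by the family of depth $h$ containing $\sz_{t,y}$. By properness and uniqueness of preimages, $y\mapsto\sz_{t,y}$ is continuous on $\Q$, so the colouring is locally constant. Take finite sets increasing to $\Q\cap I$, and count the consecutive pairs with different colours. This count is nondecreasing, and its expectation tends to $|I|/\sqrt{\pi h}$ by \eqref{e:p} and \eqref{e:two}.

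Hence the colour changes at a locally finite set of irrational points, with the stated intensity. By monotonicity, local finiteness holds for all $h$ at once. By $(4')$, each family is the closure of its points $\sz_{t,y}$ with $y\in\Q$, which gives regularity. Finally, $\E W_h(t,y)=\int p_h$.
\end{proof}

\begin{lemma}\label{l:three}
If $\zeta$ satisfies $(2)$, $(3_3)$ and $(4)$, then it is almost surely genealogical and satisfies $(3_2)$ and $(4')$.
\end{lemma}

\begin{proof}
By $(3_3)$, \eqref{e:ultra} holds for the points $\sz_q$, $q\in\Q^2$, and by (4) it holds everywhere. Only $(4')$ needs an argument. Fix $s<t$ and a point $q\in\Q^2$ above level $t$, and let
\[
K=\{y\in\Q:\tau(\sz_q,\sz_{t,y})\ge s\}.
\]
Coalescing Brownian motions preserve their order, so by $(3_3)$ and \eqref{e:ultra} the set $K$ is almost surely an interval of $\Q$. For rationals $y_1<\dots<y_n$ we therefore have
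\[
\one\{y_i\in K\text{ for some }i\}=\sum_{i\le n}\one\{y_i\in K\}-\sum_{i<n}\one\{y_i,y_{i+1}\in K\}.
\]
The expectation of the right-hand side involves only three-point laws. So $\P(K\ne\emptyset)$ is the same as for coalescing Brownian motions, namely $1$.

Letting $s\uparrow t$, we find that $\rho(\sz_q,t)$ lies in the closure of $\{\sz_{t,y}:y\in\Q\}$. If $t$ is not critical, then by (4) every point of level $t$ is a limit of points $\sz_q$ above level $t$, and hence of the points $\rho(\sz_q,t)$. Almost every $t$ is almost surely not critical.
\end{proof}

\subsection{The Brownian Web tree and its dual}

We use the following known facts, which hold almost surely unless they concern laws.
\begin{itemize}
\item[(W1)] The tree $\zeta_\bw$ is genealogical and has one end. Its trajectories are the paths of the backward Brownian Web, and they do not cross \cite[Secs.~3.1, 3.3]{CH}.
\item[(W2)] Every point of $\R^2$ has at most three preimages. At most one of them has descendants other than itself, and none does if there are three. All degrees are at most $3$, and $\sz_z$ is a leaf for fixed $z$. This is the classification of special points \cite[Sec.~3.3]{CH}.
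\item[(W3)] The web determines \emph{dual paths} $\hat\pi_q$, $q\in\Q^2$, which are forward coalescing Brownian motions. No trajectory crosses a dual path \cite[Thm.~2.4]{SSS}, or follows one during a time interval \cite[Prop.~3.2]{SS}.
\item[(W4)] Let $\Xi_{s,t}$ be the set of positions at time $t$ of the dual paths started before time $s$. It is locally finite for all $s<t$. For fixed $s<t$ it has intensity $1/\sqrt{\pi(t-s)}$ \cite[Prop.~2.7]{SSS}, and its number of points in a bounded interval has geometric tails \cite[Prop.~4.1]{FINR}.
\end{itemize}
Up to the choice of base point, the law of the web is invariant under symmetries. Paths started in disjoint horizontal or vertical strips, and stopped when they leave, are independent. The same holds for dual paths. In particular, the web is mixing under spatial translations, and the part of it below a stopping time is independent of the part above.

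Let $w_{s,t}(x)$ be the length of the component of $\R\setminus\Xi_{s,t}$ containing $x$, and put $\W=w_{-1,0}(0)$. The integral $\int_I\dd x/w_{s,t}(x)$ differs from $\#(\Xi_{s,t}\cap I)$ by at most $1$. Together with \eqref{e:p} and property (T1) below, this gives
\begin{equation}\label{e:W}
\E\W^{-1}=1/\sqrt\pi,\qquad\E\W=4/\sqrt\pi .
\end{equation}
Finally, set $m_k(\eps)=\int v^k(p_\eps*\gamma_\eps)(v)\dd v$. Note that $m_0>0$ and $m_1=0$.

\begin{definition}\label{def:typical}
A genealogical tree is \emph{typical} if there is a countable collection of continuous forward paths, called dual paths, for which the following hold, with $\Xi$ and $w$ defined as above.
\begin{itemize}
\item[(T1)] For every non-critical $t$ and every $s<t$, the set $\Xi_{s,t}$ is locally finite, and $C\mapsto M_x(C)$ is a bijection from the $(s,t)$-families onto the closures of the components of $\R\setminus\Xi_{s,t}$. If $M_x(C)=[\hat\pi(t),\hat\pi'(t)]$ for dual paths started before $s$, then $|C^\eps|=\hat\pi'(t+\eps)-\hat\pi(t+\eps)$ for all $\eps>0$.
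\item[(T2)] Let $h_n=t_n-s_n>0$, and let $I_n$ be intervals with $\ell_n=|I_n|/\sqrt{h_n}\to\infty$. Suppose that $h_n$, $h_n^{-1}$, $|t_n|$ and $\sup_{I_n}|x|$ are bounded by a fixed power of $\ell_n$. Then
\[
\#(\Xi_{s_n,t_n}\cap I_n)\sim|I_n|/\sqrt{\pi h_n},
\]
and for $x$ uniform in $I_n$, the law of $w_{s_n,t_n}(x)/\sqrt{h_n}$ converges to that of $\W$.
\item[(T3)] For any dual paths $\hat\pi,\hat\pi'$ and any bounded Borel set $A$ on which both are defined,
\[
\lim_{\eps\downarrow0}\frac1\eps\int_A\delta_\eps\hat\pi(t)\,\delta_\eps\hat\pi'(t)\dd t=|\{t\in A:\hat\pi(t)=\hat\pi'(t)\}|.
\]
\item[(T4)] For almost every $(t,\eps)$ with $\eps>0$, and $k=0,1,2$, the averages of
\[
x\mapsto\int(x'-x)^k\,\one\{\tau(\sz_{t,x},\sz_{t+\eps,x'})\ge t-\eps\}\dd x'
\]
over $[0,L]$ and over $[-L,0]$ converge to $m_k(\eps)$ as $L\to\infty$.
\end{itemize}
\end{definition}

This is a deterministic notion, and it is preserved by symmetries. The main point of (T2) is that it holds at all levels simultaneously, so that it survives an arbitrary time change.

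\begin{proposition}\label{p:typical}
Almost surely, $\zeta_\bw$ is typical.
\end{proposition}

\begin{proof}
We start with two observations. First, two points above level $s$ that lie strictly on opposite sides of a dual path started before $s$ have different ancestors at level $s$. Otherwise their common trajectory would be squeezed onto the dual path during a time interval, against (W3).

Second, if two points of level $t$ have different ancestors at level $s<t$, then some point of $\Xi_{s,t}$ lies weakly between them. Indeed, their ancestors also differ at some rational level $s'<s$, and they have different positions there by (W2). It suffices to start a dual path between these positions.

It follows that each component of $\R\setminus\Xi_{s,t}$ has its own family, whose image is the closure of the component. Any other family $C$ has $M_x(C)\subset\Xi_{s,t}$. If $t$ is not critical, the points of level $t$ having strict descendants are dense in that level, so $C$ contains such a point $\sz$. Then $M(\sz)$ has three preimages, one in $C$ and one in each neighbouring family, against (W2).

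By the first observation, $M_x(C^\eps)\subset[\hat\pi(t+\eps),\hat\pi'(t+\eps)]$. As $C$ varies, these intervals have disjoint interiors, while the sets $M_x(C^\eps)$ cover $\R$. This proves (T1).

Property (T2) is proved in Appendix~\ref{app}, and (T4) follows from the ergodic theorem and \eqref{e:two}. For (T3), we recall a result of Wschebor (see \cite{AW}): for a Brownian motion $B$ and a standard normal variable $G$, almost surely
\[
\int_a^b(\eps^{-1/2}\delta_\eps B)^k\dd t\to(b-a)\,\E G^k\qquad\text{for all $a<b$ and $k=2,4$.}
\]
(The variance is $O(\eps)$, which gives convergence along $\eps=n^{-2}$, and the $\frac25$-H\"older continuity of $B$ handles intermediate values.) Two dual paths agree with independent Brownian motions until they meet, and with each other afterwards. So the case $k=2$ and polarisation give (T3) for intervals. The case $k=4$ bounds the integrands in $L^2$, which extends it to Borel sets.
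\end{proof}

\section{Rigidity of the Brownian embedding}\label{sec:rigid}

\begin{theorem}\label{thm:rigid}
Let $\zeta$ be a random spatial tree which is almost surely genealogical and satisfies $(2)$, $(3_2)$ and $(4')$. Suppose that almost surely there is a ranked isomorphism from some typical tree onto $\zeta$. Then, almost surely, every ranked isomorphism from a typical tree onto $\zeta$ is induced by a symmetry.
\end{theorem}

We work under these assumptions throughout the section. Given a ranked isomorphism $\phi\colon\ST^0\to\ST$ from a typical tree $\zeta^0$, we identify the two trees through $\phi$. We write $Y=M_x$ and $X=M^0_x$ for the two spatial coordinates, and $|C|=|Y(C)|$ and $|C|_0=|X(C)|$ for the two widths. Levels and depths are measured in $\zeta$. Level $t$ and depth $h$ correspond in $\zeta^0$ to
\[
t_0=\theta^{-1}(t),\qquad h_0=t_0-\theta^{-1}(t-h).
\]

We only consider levels $t$ that are non-critical and regular with irrational breakpoints. Almost surely, this is almost every level, and (T1) applies at the corresponding level $t_0$. At such a level, $\xi_t(y)=X(\sz_{t,y})$ is a bijection of $\R$ up to countable sets. The image $\nu_t$ of Lebesgue measure under $\xi_t$ satisfies $\nu_t(X(C))=|C|$ for every family $C$.

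We repeatedly use the following remark. Suppose that a functional $\cE(t)$ of $\zeta$ alone satisfies $\E\cE(t)\le c$, and that the existence of $\phi$ forces $\cE(t)\ge c$ for almost every $t$. Then almost surely $\cE(t)=c$ for almost every $t$, and we may examine the case of equality for each $\phi$ separately. In particular, no measurability of $\phi$ is needed.

\subsection{The widths}

\begin{lemma}\label{l:width}
Almost surely, for every $\phi$ and almost every $t$, there is $\lambda(t)\in(0,\infty)$ such that $|C|=\lambda(t)|C|_0$ for all families $C$ at level $t$.
\end{lemma}

\begin{proof}
Let $I=(-k,k)$ with $k\in\N$, and let $\cE(t)$ be the lower limit of $(N_h(t,I)S_h(t,I))^{1/2}$ along $h=2^{-n}$. By \eqref{e:NS}, Cauchy--Schwarz and Fatou,
\begin{equation}\label{e:E1}
\E\cE(t)\le 2|I|/\sqrt\pi .
\end{equation}

For the lower bound, let $E_I$ be the union of the intervals $X(C)$ over all families at level $t$ with $Y(C)\subset I$. Since images of families shrink, $\nu_t(E_I)=|I|$. Let $E$ be a finite union of these intervals. For small $h$, summing over the families of depth $h$ with $X(C)\subset E$ and using (T2), we have
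\begin{equation}\label{e:low}
N_h(t,I)\ge\sum_C1=\frac{|E|+o(1)}{\sqrt{\pi h_0}},\qquad S_h(t,I)\ge\sum_C|C|^2 .
\end{equation}

Suppose first that $\nu_t$ is not absolutely continuous on $E$. Then there is $c>0$, and there are finite unions of intervals $O$ with $|O|$ arbitrarily small, such that $\nu_t(O\cap E)\ge c$. By (T2), only $(|O|+o(1))/\sqrt{\pi h_0}$ of the intervals $X(C)$ meet $O$. Cauchy--Schwarz gives $\sum_C|C|^2\ge c^2\sqrt{\pi h_0}/(|O|+o(1))$, so $\cE(t)=\infty$.

Suppose now that $\nu_t$ has a density $J$ on $E$, and let $J_h=|C|/|C|_0$ on $X(C)$. By Lebesgue's differentiation theorem, $J_h\to J$ almost everywhere. With $w=w_{t_0-h_0,t_0}$ and any $K>0$,
\[
\frac1{\sqrt{h_0}}\sum_C|C|^2=\int_EJ_h^2\,\frac w{\sqrt{h_0}}\ge\int_E(J_h^2\wedge K)\Big(\frac w{\sqrt{h_0}}\wedge K\Big).
\]
The first factor converges in $L^1(E)$. By (T2), the second converges weak-$*$ in $L^\infty(E)$ to the constant $\E(\W\wedge K)$. Letting $K\to\infty$ and using \eqref{e:W} and \eqref{e:low}, we get $\cE(t)^2\ge\frac4\pi|E|\int_EJ^2$.

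Now let $E$ increase to $E_I$. Either $\cE(t)=\infty$, or $\nu_t$ has a density $J$ on $E_I$ and
\[
\cE(t)^2\ge\frac4\pi|E_I|\int_{E_I}J^2\ge\frac4\pi\Big(\int_{E_I}J\Big)^2=\frac4\pi|I|^2 .
\]
By \eqref{e:E1}, equality holds almost surely for almost every $t$. Hence $J$ is a positive constant on $E_I$. As $k\to\infty$, the sets $E_I$ increase to $\R$.
\end{proof}

\subsection{The clock}

\begin{lemma}\label{l:clock}
Almost surely, for every $\phi$, the function $\lambda(t)$ is almost everywhere equal to a constant $\lambda$, and $\theta(s)=a+\lambda^2s$ for some $a\in\R$.
\end{lemma}

\begin{proof}
Let $I_L=(-L,L)$, where $L$ runs through the powers of $2$. We first show that $I_L$ is essentially a union of wide families.

For a family $D$ of depth $L$ at level $t$, put $a_D=|Y(D)\cap I_L|$ and $b_D=|Y(D)\setminus I_L|$. Let $n_L$ be the number of such families with $a_D>0$, and let $F$ be the family of depth $L^3$ containing $\sz_{t,0}$. By \eqref{e:p}, \eqref{e:two} and \eqref{e:NS},
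\[
\E n_L=O(L^{1/2}),\quad\E\sum_Da_Db_D=O(L),\quad\E|F|=O(L^{3/2}),\quad\E|I_L\setminus Y(F)|=O(L^{1/2}).
\]
By Borel--Cantelli, these four quantities are eventually at most $L^{5/8}$, $L^{9/8}$, $L^2$ and $L^{5/8}$ respectively. Let $\mathcal D_L$ consist of the families $D\subset F$ with $a_D\ge b_D$ and $|D|\ge L^{1/8}$. Since $\sum_Da_D\wedge b_D\le(n_L\sum_Da_Db_D)^{1/2}$,
\begin{equation}\label{e:folner}
\Big|I_L\,\triangle\bigcup_{D\in\mathcal D_L}Y(D)\Big|\le\sum_Da_D\wedge b_D+|I_L\setminus Y(F)|+n_LL^{1/8}=O(L^{7/8}).
\end{equation}

Now fix a rational $h>0$, put $\Psi(v)=\sqrt\pi(v^{-1}+v/4)$, and define
\[
\cE(t)=\liminf_{L\to\infty}\frac1{2L}\int_{I_L}\Psi\big(W_h(t,y)/\sqrt h\big)\dd y .
\]
Since $\int_I\dd y/W_h(t,y)\le N_h(t,I)+1$, \eqref{e:NS} gives $\E\cE(t)\le2$.

Given $\phi$, let $R=\sqrt h/(\lambda(t)\sqrt{h_0})$. By Lemma~\ref{l:width}, $\xi_t$ sends the uniform law on $Y(D)$ to the uniform law on the interval $X(D)$, and
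\[
W_h(t,y)/\sqrt h=R^{-1}\,w_{t_0-h_0,t_0}(\xi_t(y))/\sqrt{h_0}.
\]
For $D\in\mathcal D_L$, the interval $X(D)$ has length at least $L^{1/8}/\lambda(t)$. It lies in $X(F)$, and hence within distance $L^2/\lambda(t)$ of the fixed point $\xi_t(0)$. So (T2) applies to every sequence of such intervals, and therefore uniformly over $\mathcal D_L$. Together with \eqref{e:folner}, this shows that for $y$ uniform in $I_L$, the law of $W_h(t,y)/\sqrt h$ converges to that of $\W/R$. By \eqref{e:W},
\[
\cE(t)\ge\E\Psi(\W/R)=R+R^{-1}\ge2,
\]
where $R$ is held fixed in the expectation.

Hence $R=1$. In other words, $\theta^{-1}(t)-\theta^{-1}(t-h)=h/\lambda(t)^2$ for almost every $t$ and all rational $h>0$. So $\theta^{-1}$ is affine on $(-\infty,t]$ with slope $\lambda(t)^{-2}$, for almost every $t$.
\end{proof}

After applying a symmetry to $\zeta^0$, we may and do assume that $\theta$ is the identity. Then $|C|=|C|_0$ and $\xi_t$ preserves Lebesgue measure, at almost every level.

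\subsection{The planar order}

A union of families of the web has a width whose quadratic variation counts its endpoints. This is smallest when the union is an interval. The next proof shows that $(3_2)$ leaves no room for anything else.

\begin{lemma}\label{l:order}
Almost surely, for every $\phi$ and almost every $t$, there are $\sigma_t\in\{\pm1\}$ and $f_t\in\R$ such that $Y=\sigma_tX+f_t$ on level $t$.
\end{lemma}

\begin{proof}
\emph{Step 1: an upper bound.} Fix $I=(-k,k)$ and $h>0$. For an interval $U$, let
\[
Q_\eps(t,U)=\frac1{2\eps}\sum_C\big(|Y(C^\eps)\cap U|-|Y(C)\cap U|\big)^2,
\]
where the sum is over the families of depth $h$ at level $t$. Expanding the square and using \eqref{e:two},
\[
\E Q_\eps(t,U)=\frac1{2\eps}\int(|U|-|v|)_+\,\big(p_{h+\eps}+p_h-2p_h*\gamma_\eps\big)(v)\dd v .
\]
As finite measures, $\partial_hp_h-p_h''$ equals $2/\sqrt{\pi h}$ times the Dirac mass at $0$. So the expectation tends to $|U|/\sqrt{\pi h}$ as $\eps\downarrow0$. Let $\mathcal P_j$ be the partition of $I$ into intervals of length $2^{-j}$, and set
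\[
Z_h=|I|+\liminf_{j\to\infty}\liminf_{n\to\infty}\int_I\sum_{U\in\mathcal P_j}Q_{1/n}(t,U)\dd t-\int_IN_h(t,I)\dd t .
\]
By Fatou's lemma and \eqref{e:NS},
\begin{equation}\label{e:Z}
\E Z_h\le|I|.
\end{equation}

\emph{Step 2: a lower bound.} Fix $\phi$, and a level $t$ such that the two widths agree at $t$ and at every $t+1/n$. Let $y_1<\dots<y_N$ be the points of $\cB_{t-h,t}\cap I$. Let $C_i^-$ and $C_i^+$ be the families assigned to the components on the left and on the right of $y_i$.

For $i<i'$, let $A_{ii'}$ consist of the points of level $t$ with $y_i<Y<y_{i'}$, the preimage of $y_i$ in $C_i^+$, and the preimage of $y_{i'}$ in $C_{i'}^-$. This set is compact and relatively open in its level, so it is a finite union of families of some small depth. By (T1), $X(A_{ii'})$ is a finite union of intervals. Let $e_{ii'}\in\{2,4,\dots\}$ be its number of boundary points. Let $\beta_h(t)$ be the number of pairs $i<i'$ with $e_{ii'}\ge4$.

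Breakpoints are irrational. So for $j\ge j_0(t)$, each $y_i$ is interior to an interval $U_i\in\mathcal P_j$ whose closure contains no other point of $\cB_{t-h,t}$. Let $\eps=1/n$, and put
\[
\Delta_i=|Y((C_i^-)^\eps)\cap U_i|-|Y(C_i^-)\cap U_i| .
\]
By local equicontinuity of trajectories, the following holds for $n\ge n_0(t,j)$. Every point of level $t+\eps$ above $U_i$ descends from $C_i^-$ or $C_i^+$. A point of level $t+\eps$ descends from $A_{ii'}$ exactly when it lies above $U_i$ and descends from $C_i^+$, or lies above $U_{i'}$ and descends from $C_{i'}^-$, or lies between $U_i$ and $U_{i'}$.

The first statement shows that the change in $U_i$ for $C_i^+$ is $-\Delta_i$. Therefore, if $N\ge1$,
\begin{equation}\label{e:gram}
\sum_{U\in\mathcal P_j}Q_\eps(t,U)\ge\frac1\eps\sum_i\Delta_i^2\ge\frac1{\eps N}\sum_{i<i'}(\Delta_{i'}-\Delta_i)^2 .
\end{equation}
The second statement gives
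\[
\Delta_{i'}-\Delta_i=|A^\eps_{ii'}|-|A_{ii'}|=|A^\eps_{ii'}|_0-|A_{ii'}|_0 .
\]
By (T1), this is a signed sum of $e_{ii'}$ increments $\delta_\eps\hat\pi(t)$, of dual paths that are distinct at time $t$.

For fixed $j$, split $\{t\in I:j_0(t)\le j\}$ into countably many Borel sets on which $N$, $n_0$, these dual paths and their signs are constant. On each of these sets, (T3) shows that the integral of the right-hand side of \eqref{e:gram} converges to the integral of
\[
\frac1N\sum_{i<i'}e_{ii'}\ge N-1+\frac{2\beta_h(t)}N .
\]
Summing over the sets and letting $j\to\infty$, we obtain, with the convention $0/0=0$,
\begin{equation}\label{e:Zlow}
Z_h\ge\int_I\frac{2\beta_h(t)}{N_h(t,I)}\dd t\ge0 .
\end{equation}

\emph{Step 3: conclusion.} Let $h\to0$ along the powers of $2$. By \eqref{e:Z}, \eqref{e:Zlow} and Fatou's lemma, $\liminf Z_h<\infty$ almost surely. So for every $\phi$ and almost every $t\in I$,
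\begin{equation}\label{e:beta}
\liminf_{h\to0}\beta_h(t)/N_h(t,I)<\infty .
\end{equation}
By \eqref{e:NS} and Borel--Cantelli, we may also assume that $N_h(t,I)\le h^{-3/4}$ for small $h$.

Suppose that for some $y<y'$ in $I$, the set $\xi_t([y,y'])$ is not an interval up to a null set. Indicators of intervals form a closed subset of $L^1$, and $\xi_t$ preserves measure. So the same is true for all pairs in $U\times U'$, where $U,U'\subset I$ are disjoint neighbourhoods of $y,y'$. Each of $U$ and $U'$ contains the image of a family. By (T2), each therefore contains at least $ch^{-1/2}$ points of $\cB_{t-h,t}$, for some $c>0$ and all small $h$. Hence $\beta_h(t)\ge c^2/h$, which contradicts \eqref{e:beta}.

As $k$ is arbitrary, $\xi_t$ maps every bounded interval to an interval, up to null sets. The images of the dyadic intervals of length $2^{-j}$ are then non-overlapping intervals of length $2^{-j}$, and neighbours are sent to neighbours. They therefore agree with the images under a single isometry of $\R$, which cannot depend on $j$. Thus $\xi_t$ equals this isometry almost everywhere. All families have positive width, so the identity extends to the whole level by continuity.
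\end{proof}

\subsection{The drift}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
For $\eps>0$ and $L\in\N$, let
\[
\cE(t,\eps)=\liminf_{L\to\infty}\frac1{2L}\int_{-L}^L\int_\R(y'-y)^2\,\one\{\tau(\sz_{t,y},\sz_{t+\eps,y'})\ge t-\eps\}\dd y'\dd y .
\]
By \eqref{e:two}, $\E\cE(t,\eps)\le m_2(\eps)$. Given $\phi$, for almost every $(t,\eps)$, Lemma~\ref{l:order} allows the change of variables $y=\sigma_tx+f_t$ and $y'=\sigma_{t+\eps}x'+f_{t+\eps}$. Then
\[
y'-y=\sigma_{t+\eps}(x'-x)+(\sigma_{t+\eps}-\sigma_t)x+f_{t+\eps}-f_t .
\]
If $\sigma_{t+\eps}\ne\sigma_t$, then (T4) gives $\cE(t,\eps)=\infty$. Otherwise it gives
\[
\cE(t,\eps)=m_2(\eps)+m_0(\eps)(f_{t+\eps}-f_t)^2 .
\]
Hence almost surely $\cE(t,\eps)=m_2(\eps)$ for almost every $(t,\eps)$, and $\sigma_t$ and $f_t$ are almost everywhere equal to constants $\sigma$ and $f$. Every point is a limit of its ancestors, so $Y=\sigma X+f$ on all of $\ST$.
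\end{proof}

\section{Pathwise uniqueness and the role of the ranking}\label{sec:path}

\subsection{The whole tree}

\begin{proof}[Proof of Theorem~\ref{thm:path}(i) and of measurability]
Theorem~\ref{thm:rigid} applies to $\zeta_\bw$, by Lemma~\ref{l:three} and Proposition~\ref{p:typical}. Let $\cG$ be a reflection-invariant Borel set of full measure, consisting of typical one-ended trees that satisfy (1) and the conclusion of that theorem. This gives (i) for ranked isomorphisms.

A bijective isometry $\phi$ between elements of $\cG$ maps the unique infinite ray from $\sz$ to the unique infinite ray from $\phi(\sz)$. Levels decrease at unit speed along these rays, and any two rays merge. So $M_t'\circ\phi-M_t$ is constant, and $\phi$ is a ranked isomorphism.

If $\phi$ also preserves the base points, the inducing symmetry has $\lambda^2=1$ and fixes the origin. So the Borel map that forgets $M$, with values in the pointed Gromov--Hausdorff space, has the reflection orbits as its fibres in $\cG$. By the Lusin--Novikov theorem it has a Borel section.
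\end{proof}

\subsection{Subtrees}

Inside a subtree we cannot average over large scales. Instead we average over many nearby trajectories, in a way that commutes with time changes.

Branch points are dense in the web, since each $\sz_q$, $q\in\Q^2$, is almost surely a limit of points where its ray meets other rays. Hence they are dense in every arc. Call $(\pi_-,\pi_+,t_+)$ a \emph{frame} if $t_+$ is the level of a branch point and $\pi_\pm$ are trajectories started strictly above $t_+$, with $\pi_-(t_+)<\pi_+(t_+)$. Let $t_-<t_+$ be the coalescence time of $\pi_-$ and $\pi_+$.

Given $n$, start $2n$ trajectories at time $t_+$ from the points dividing $[\pi_-(t_+),\pi_+(t_+)]$ into $2n+1$ equal parts. Let $U$ and $V$ be the mean positions of the $n$ leftmost and the $n$ rightmost ones. Run until two of the $2n+2$ trajectories meet, or until $V-U=(\pi_+-\pi_-)/4$. Then discard the $2n$ trajectories and restart in the same way. For $t\in(t_-,t_+]$, let $\Gamma_n(t)$ and $\Sigma_n(t)$ be the total increments of $\log(V-U)$ and of $U$ from time $t_+$ to time $t$, excluding the jumps at restarts.

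\begin{lemma}\label{l:frame}
Almost surely, for every frame, this procedure is well defined on $(t_-,t_+]$, and $\Gamma_n,\Sigma_n\to0$ there along $n=2^k$.
\end{lemma}

\begin{proof}
By (4), below time $t_+$ the paths $\pi_\pm$ agree with trajectories from points of $\Q^2$, and $t_+$ is the coalescence time of two further such trajectories. So there are countably many frames to consider, and in each $t_+$ is a stopping time. By the strong Markov property, the new trajectories are almost surely unique, and during each run all $2n+2$ paths are independent Brownian motions.

At a restart $V-U\ge(\pi_+-\pi_-)/3$. By scaling, each run lasts for the initial value of $(\pi_+-\pi_-)^2$ times an independent copy of a fixed positive random variable. So the restarts do not accumulate before $t_-$.

Stop after a time $1/\eta$, or when $\pi_+-\pi_-\le\eta$. Until then $V-U\ge\eta/4$, and during each run $U$ and $V$ are independent Brownian motions of variance $1/n$ per unit time. It\^o's formula and Doob's inequality give $\E\sup(\Gamma_n^2+\Sigma_n^2)\le c_\eta/n$. We conclude by Borel--Cantelli, and by letting $\eta\to0$.
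\end{proof}

For a continuous function $f$, define
\[
\ell_f(t)=\limsup_{t<u<v,\ v\downarrow t}\frac{|f(v)-f(u)|}{\sqrt{2(v-u)\log(1/(v-u))}} .
\]
By L\'evy's modulus of continuity, almost surely $\ell_f(t)=\sqrt e$ whenever $f$ is a signed sum of $e$ dual paths that are distinct at time $t$. We shrink $\cG$, keeping it reflection invariant, so that this property, Lemma~\ref{l:frame}, (W1), (W2) and the density of branch points hold on $\cG$.

\begin{proof}[Proof of Theorem~\ref{thm:path}(ii)]
Let $\phi\colon\ST_\sr\to\ST'_{\sr'}$ be a ranked isomorphism with time change $\theta$, and let $T$ be the interior of $M_t(\ST_\sr)$. Let $t\in T$ be such that neither $t$ nor $\theta(t)$ is critical. This excludes only countably many values.

For a family $C\subset\ST_\sr$ at level $t$, count its subfamilies of depth $h$ in both trees. By (T2),
\[
\frac{|C|}{\sqrt{h}}\sim\frac{|\phi(C)|}{\sqrt{\theta(t)-\theta(t-h)}}\qquad\text{as }h\downarrow0 .
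\]
So $\lambda(t)=|\phi(C)|/|C|$ does not depend on $C$, and $\lambda(t)^2$ is the left derivative of $\theta$ at $t$. We may take $C$ to be the whole level of $\ST_\sr$. By (T1), the widths of the two subtrees are positive, and locally they are differences of two dual paths. Hence $\lambda$ extends to a positive continuous function on $T$. A continuous function whose left derivative agrees with a continuous function outside a countable set is $C^1$. So $\theta'=\lambda^2$ on $T$, and it follows that $\ell_\lambda<\infty$ on $T$.

Suppose that two families $C,D\subset\ST_\sr$ of the same depth at level $t$ have adjacent images, but that $\phi(C)$ and $\phi(D)$ do not. Passing to the subfamilies at the common endpoint, we may make $|C|+|D|$ as small as we wish. Let $v(u)$ be the total width of their descendants at level $u\ge t$, and define $\tilde v$ similarly in $\zeta'$. Then $\tilde v\circ\theta=\lambda v$. By (T1), $\ell_v(t)=\sqrt2$ and $\ell_{\tilde v}(\theta(t))=2$. Hence
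\[
2\lambda(t)=\ell_{\tilde v\circ\theta}(t)\le\sqrt2\,\lambda(t)+(|C|+|D|)\,\ell_\lambda(t),
\]
which is false when $|C|+|D|$ is small.

So adjacency is preserved at every depth, while widths are multiplied by $\lambda(t)$. Therefore
\begin{equation}\label{e:aff}
M_x'\circ\phi=\kappa(t)M_x+f(t)\quad\text{on level $t$ of $\ST_\sr$},\qquad|\kappa(t)|=\lambda(t).
\end{equation}
Every $t\in T$ has a neighbourhood on which two trajectories of $\ST_\sr$ are distinct, because the width of $\ST_\sr$ is locally bounded below. Evaluating \eqref{e:aff} along them shows that $\kappa$ and $f$ extend continuously to $T$. Since every point is a limit of its ancestors, \eqref{e:aff} then holds for all $t\in T$. Reflecting $\zeta'$ if necessary, we assume that $\kappa>0$.

Every $t\in T$ lies in $(t_-,t_+)$ for some frame whose trajectories and branch point belong to $\ST_\sr$. By (W1) and (W2), the points between $\pi_-$ and $\pi_+$ belong to $\ST_\sr$. The map $\phi$ sends this frame to a frame of $\zeta'$. By \eqref{e:aff}, it also sends the whole procedure to the corresponding procedure in $\zeta'$. Consequently, on $(t_-,t_+]$,
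\[
\Gamma_n'(\theta(t))=\Gamma_n(t)+\log\kappa(t)-\log\kappa(t_+).
\]
By Lemma~\ref{l:frame}, $\kappa$ is constant on this interval. Then
\[
\Sigma'_n(\theta(t))=\kappa\,\Sigma_n(t)+f(t)-f(t_+),
\]
so $f$ is constant there too. Thus $\kappa$ and $f$ are constant on $T$, and $\theta'=\kappa^2$. By continuity, $\phi$ is induced by a symmetry on all of $\ST_\sr$.
\end{proof}

\subsection{Weak Brownian Webs}

\begin{proposition}\label{p:weak}
For every $m$ there is a random spatial tree $\zeta$ satisfying $(1)$, $(2)$, $(3_m)$, $(4)$ and $(4')$ whose law is not that of $\zeta_\bw$. Moreover, if $\zeta^0$ is any Brownian Web tree on the same probability space, then almost surely there is a homeomorphism $\ST^0\to\ST$ sending $\sz^0_{\bar z_i}$ to $\sz_{\bar z_i}$ for $i=1,2$.
\end{proposition}

The images of the points $\sz^0_{\bar z_i}$ form a dense sequence spanning subtrees of the correct unranked shapes. So the ranking cannot be dropped from (R), or from Theorem~\ref{thm:path}(i).

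\begin{proof}
For $k=0,\dots,m$, let $\mathcal F_k$ be generated by the trajectories started at times in $(k,k+1]$ and run until time $k$. Let $\mathcal H_k\subset\mathcal F_k$ be generated by those started at time $k+1$. Given $\mathcal H_k$, the trajectory from $(k+\frac12,0)$ is a Brownian motion for a positive time. So there is $A_k\in\mathcal F_k$ such that $G_k=\one_{A_k}-\P(A_k\mid\mathcal H_k)$ is not almost surely zero. The $G_k$ are independent and centred, and $|G_k|\le1$. Hence
\[
1+\tfrac12\,G_0G_1\cdots G_m
\]
is a non-constant positive probability density. Let $\zeta$ have this density with respect to the law of $\zeta_\bw$. It inherits all almost sure properties.

Given $m$ points, some interval $(k,k+1)$ contains none of their time coordinates. Their trajectories are measurable with respect to $\mathcal H_k$ and the web outside this strip, and so are the $G_l$ with $l\ne k$. Conditionally on this information $G_k$ is centred. This proves $(3_m)$.

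By (W1) and (W2), the one-point compactification of either tree is a dendrite whose branch points have degree $3$ and are dense. The point at infinity, $\sz_{\bar z_1}$ and $\sz_{\bar z_2}$ are three distinct leaves. Any two such dendrites are homeomorphic, by a homeomorphism with prescribed values at three leaves. This goes back to Wa\.zewski; see \cite[Thm.~1.7 and Sec.~5]{BT}.
\end{proof}

\appendix
\section{The uniform law of large numbers}\label{app}

We prove that the web satisfies (T2). Let $F(s,t)$ be either
\[
\sqrt{\pi(t-s)}\;\#(\Xi_{s,t}\cap[0,1))\qquad\text{or}\qquad\int_0^1\psi\big(w_{s,t}(x)/\sqrt{t-s}\big)\dd x,
\]
where $\psi\ge0$ belongs to a countable convergence-determining class of bounded continuous functions. Put $c=\E F(-1,0)$, which is $1$ or $\E\psi(\W)$ respectively. For $\delta\in(0,\frac14]$, let $F^+$ and $F^-$ be the supremum and the infimum of $F$ over $|s+1|\le\delta$ and $|t|\le\delta$.

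\emph{Locality.} For an integer $r\ge3$, let $E_r$ be the event that the two dual paths started from $(-2,\pm r)$ move by less than $r/2$ up to time $1$. Then $\P(E_r^c)\le Ce^{-c'r^2}$. Any dual path started before time $-2$ is joined, before time $-\frac54$, by one started at time $-\frac32$, so such paths can be ignored.

On $E_r$, the two barrier paths enclose $[0,1]$, contribute to $\Xi_{s,t}$, and cannot be crossed. So $F^\pm\one_{E_r}$ depends only on the dual paths started in the strip $|x|<2r$ and stopped when they leave it. Also, on $E_r$,
\[
F^+\le C+C\,\#(\Xi_{-3/4,-1/2}\cap[-2r,2r]).
\]
By (W4), the right-hand side has $L^p$ norm $O(r)$ for every $p$. Decomposing according to the first $r$ for which $E_r$ occurs shows that $F^\pm$ have moments of all orders.

\emph{Continuity.} The set $\Xi_{s,-1/2}$ is monotone in $s$ and has a continuous intensity. So on each compact interval it is almost surely constant for $s$ near $-1$. Almost surely, no two dual paths coalesce exactly at time $0$, and none is at $0$ or $1$ at that time. Hence $F$ is almost surely continuous at $(-1,0)$. By dominated convergence, $\E F^\pm\to c$ as $\delta\to0$.

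\emph{Concentration.} Let $F_k^\pm$ be the translate of $F^\pm$ by $k$ in space, and take $r=\lceil\sqrt n\rceil$. Replacing each $F_k^\pm$ by its version truncated to the translate of $E_r$ causes an error that is exponentially small in $n$, in every $L^p$. The truncated variables split into $4r$ groups of independent, identically distributed terms. The Marcinkiewicz--Zygmund inequality then gives, for all $p\ge2$,
\[
\Big\|\frac1n\sum_{k=0}^{n-1}(F_k^\pm-\E F^\pm)\Big\|_p\le C_p\,n^{-1/4}.
\]
So the probability that this average exceeds a given $\eta>0$ in absolute value decays faster than any power of $n$.

\emph{Union bound.} Fix $K$. Apply the last estimate to the web seen with time unit $\kappa=(1+\delta/2)^j$, space unit $\sqrt\kappa$ and origin $(i\kappa\delta/2,\,l\sqrt\kappa)$, for all integers $|i|,|j|,|l|\le n^K$. By invariance under symmetries and Borel--Cantelli, almost surely all these averages are within $\eta$ of $\E F^\pm$ for large $n$.

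Now consider a term $(s,t,I)$ of a sequence as in (T2), with $h=t-s$ and $\ell=|I|/\sqrt h$. Choose $j$ with $1\le h/\kappa\le1+\delta/2$, and $i$ with $|t/\kappa-i\delta/2|\le\delta/2$. In the new coordinates, $|s+1|\le\delta$ and $|t|\le\delta$. The interval $I$ contains a block of $n$ consecutive unit cells and is contained in a block of $n+2$ cells, where $n$ is comparable to $\ell$. By the polynomial bounds in (T2), all indices are at most $n^K$, for some $K$ depending only on the sequence.

Thus every limit point of $\sqrt{\pi h}\,\#(\Xi_{s,t}\cap I)/|I|$, respectively of the mean of $\psi(w_{s,t}/\sqrt h)$ over $I$, lies in $[\E F^--\eta,\ \E F^++\eta]$. Letting $\eta,\delta\to0$ and $K\to\infty$ along sequences proves (T2). \qed

\end{document}
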